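# A short proof of the Bunke–Olbrich trace formula for convex cocompact groups

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $\Gamma$ be a convex cocompact subgroup of a rank one group $G$. A smooth, compactly supported spectral multiplier has an integral kernel on $\Gamma\backslash G$ and one on $G$. The main theorem of Bunke and Olbrich [1, Theorem 5.1] says that their difference is integrable along the diagonal, and expresses the integral through scattering data.

Their paper extended work of Guillopé [3] on surfaces and of Patterson and Perry [4] on real hyperbolic manifolds. Related formulas for surfaces and for even-dimensional real hyperbolic manifolds appear in [5, 6, 7], and Lee [8] has recently applied the Bunke–Olbrich framework to analytic torsion. For general $G$ and arbitrary $K$-types, the only proof I know is that of [1, §§4–5.1]. It has four stages:

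1. an estimate for Poisson transforms, which gives integrability;
2. Green's formula on large balls, with differentiated asymptotics for the boundary terms;
3. an estimate and a cancellation for the commutator of the Laplacian with a cut-off;
4. a computation in bases of $K$-types, which converts the result into characters.

**What is new.** We prove the whole theorem, including the term at $\lambda=0$, from a single asymptotic expansion. The expansion gives integrability, and the right invariance of Haar measure then forces the value of the integral. Stages 2–4 disappear, as do Poisson transforms.

No lemma of [1] is used. We quote only background theory on which [1] also rests, and we prove the asymptotics that [1] quotes. The proof also corrects a sign in the arXiv statement of [1], which matters only when the extension map has a pole at $0$ (§5).

**Credit.** For finite volume quotients, the idea of obtaining Maass–Selberg relations from an invariant regularized integral is due to Zagier [9] and Casselman [10]; see also [11, §4.3]. Lemma 1 is a form of the classical asymptotics of Harish-Chandra, Langlands and Casselman (compare [2, Lemma 6.2]). The operator $D_{\lambda\mu}$ and the two vanishing statements reproved in Lemma 2 come from [1].

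## 2. Setting and statement

Let $G=KAN$ be a connected linear semisimple group of real rank one. Put $M=Z_K(A)$, $X=G/K$ and $\partial X=K/M$, and let $w\in K$ represent the nontrivial Weyl element. Write $a_t=\exp tH$, where the short root takes the value $1$ on $H$, and scale the metric so that $|H|=1$. In polar coordinates $g=ka_tl^{-1}$, with $k,l\in K$ and $t\ge0$,
$$dg=\omega\,e^{2\rho t}j(t)\,dk\,dt\,dl,\qquad j(t)=1+O(e^{-t}).$$
Here $K$ has mass one, and $\omega$ is the constant $\omega_X$ of [1].

Let $\Gamma$ be torsion-free, convex cocompact and not cocompact, with domain of discontinuity $\Omega\subset\partial X$. Put $B=\Gamma\backslash\Omega$. The critical exponent is $\rho+\delta_\Gamma$ with $\delta_\Gamma<\rho$, and $\Omega$ has full measure. For the Cayley plane, the theory of [2], and hence the setting of [1], requires $\delta_\Gamma<0$.

Fix $\sigma\in\hat M$, of dimension $d=d_\sigma$. The principal series $\pi_\lambda$ acts by left translation on functions satisfying
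$$v(gma_tn)=e^{(\lambda-\rho)t}\sigma(m)^{-1}v(g).$$
Restriction to $K$ identifies its smooth vectors with $\mathcal D=C^\infty(K\times_MV_\sigma)$ for every $\lambda$. Let $\mathcal D'$ be the space of distribution sections.

**A tilde denotes the corresponding object for the dual parameters $(\tilde\sigma,-\lambda)$.** The invariant pairing of $\tilde\pi_\lambda$ with $\pi_\lambda$ is
$$\langle u,v\rangle=\int_K\langle u(k),v(k)\rangle\,dk=\int_{\bar N}\langle u(g\bar n),v(g\bar n)\rangle\,d\bar n\qquad(g\in G).\tag{1}$$
Transposes are denoted by $\top$. Define $\delta_k\xi$ by $\langle u,\delta_k\xi\rangle=\langle u(k),\xi\rangle$. The measure $d\lambda$ is real Lebesgue measure on $i\mathbb R$.

### Background

We use the following published facts, from [12] and [2, §§4, 5, 7, 11].

**(I) Intertwiners.** The Plancherel density $p=p_\sigma$ is analytic and positive on $i\mathbb R$, except for a possible double zero at $0$. It factors as $p(\lambda)^{-1}=c(\lambda)c(-\lambda)$, with $c$ meromorphic and real on $\mathbb R$. The integrals
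$$J_\lambda v(g)=\frac1{c(-\lambda)}\int_{\bar N}v(gw\bar n)\,d\bar n,\qquad \tilde J_\lambda u(g)=\frac1{c(\lambda)}\int_{\bar N}u(gw\bar n)\,d\bar n$$
converge for $\operatorname{Re}\lambda<0$ and $\operatorname{Re}\lambda>0$ respectively. They continue holomorphically to a neighbourhood of $i\mathbb R$, on smooth and on distribution sections. The operator $J_\lambda$ intertwines $(\sigma,\lambda)$ with $(\sigma^w,-\lambda)$, and $\tilde J_\lambda^\top=J_\lambda^{-1}$.

Thus $1/c(\lambda)$ and $\varepsilon(\lambda):=c(-\lambda)/c(\lambda)$ are holomorphic near $i\mathbb R$. We have $\varepsilon(0)=-1$ if $p(0)=0$, and $\varepsilon(0)=1$ otherwise.

If $\sigma^w\cong\sigma$, extend $\sigma$ to $N_K(A)$ and put $\mathbf J_\lambda=\sigma(w)J_\lambda$. This operator acts on $\mathcal D$, and $\mathbf J_0^2=1$.

**(II) Push-down and extension.** The sum $\Pi_\lambda v=\sum_{\gamma\in\Gamma}(\pi_\lambda(\gamma)v)|_\Omega$, called $\pi_*v$ in [1], converges for $\operatorname{Re}\lambda<-\delta_\Gamma$. It continues to a meromorphic family of continuous maps from $\mathcal D$ to smooth sections over $B$, at least near $i\mathbb R$. The only possible pole on $i\mathbb R$ is a simple pole at $0$, and it requires $p(0)=0$. Hence $\Pi_\lambda/c(\lambda)$ is holomorphic near $i\mathbb R$. The extension map is $\mathrm{ext}_\lambda=\tilde\Pi_\lambda^\top$.

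**(III) Functional equation.** Let a superscript $w$ refer to $(\sigma^w,-\lambda)$. The scattering matrix satisfies $J_\lambda\mathrm{ext}_\lambda=\mathrm{ext}^w_\lambda S_\lambda$ and $S_\lambda\tilde S_\lambda^\top=1$. Transposing the first identity for the dual parameters gives $\Pi_\lambda J_\lambda^{-1}=\tilde S_\lambda^\top\Pi^w_\lambda$. Therefore
$$J_\lambda\,\mathrm{ext}_\lambda\Pi_\lambda\,J_\lambda^{-1}=\mathrm{ext}^w_\lambda\Pi^w_\lambda.$$

**(IV) Plancherel theorem.** On the continuous part of $L^2(\Gamma\backslash G)$, the Fourier transform and its inverse are
$$\hat f(\sigma,\lambda)=\int_{\Gamma\backslash G}f(x)\,\pi_\lambda(x)^{-1}\mathrm{ext}_\lambda\,dx,\qquad f_{ac}(g)=\sum_\sigma\frac{d_\sigma}{4\pi\omega}\int_{i\mathbb R}\operatorname{Tr}\big(\Pi_\lambda\pi_\lambda(g)\hat f\,\big)\,p_\sigma\,d\lambda.$$
The same holds for $L^2(G)$, with $\mathrm{ext}_\lambda=\Pi_\lambda=1$.

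### The theorem

Let $h(\sigma,\lambda)$ be a smooth, compactly supported family on $\hat M\times i\mathbb R$ of endomorphisms of the isotypic component of a fixed $K$-type, extended by zero. Assume that $h(\sigma^w,-\lambda)=J_\lambda h(\sigma,\lambda)J_\lambda^{-1}$. These are the functions $h_q$ of [1]. By (IV) and Fubini's theorem, the multiplier $\hat f\mapsto h\hat f$ has the smooth kernel
$$\mathcal K_\Gamma(g,x)=\sum_\sigma\frac{d_\sigma}{4\pi\omega}\int_{i\mathbb R}\operatorname{Tr}\big(h\,\pi_\lambda(x)^{-1}\mathrm{ext}_\lambda\Pi_\lambda\,\pi_\lambda(g)\big)\,p_\sigma\,d\lambda.\tag{2}$$
Its kernel $\mathcal K$ on $G$ is obtained by omitting $\mathrm{ext}_\lambda\Pi_\lambda$.

Choose $\chi\in C_c^\infty(X\cup\Omega)$ with $\sum_\gamma\chi\circ\gamma=1$, and let $\chi_\infty$ be its boundary value. Then $\chi(ka_t)=\chi_\infty(k)+O(e^{-t})$. If an operator $Q$ has a kernel that is smooth near the diagonal of $\Omega\times\Omega$, put
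$$\operatorname{Tr}_\chi Q=\int_K\chi_\infty(k)\operatorname{tr}Q(k,k)\,dk.$$

Choose also a positive, smooth, $\Gamma$-invariant section $\phi$ over $\Omega$ with $\phi(gma_tn)=e^t\phi(g)$. Because $\delta_\Gamma<\rho$, the convergence in (II) shows that $\phi^z\in L^1(\partial X)$, holomorphically for $z$ near $i\mathbb R$. Define
$$D_{\lambda\mu}=\mathrm{ext}_\lambda\,\phi^{\lambda-\mu}\,\Pi_\mu-\phi^{\lambda-\mu}:\ \mathcal D\to\mathcal D'.$$
It intertwines $\pi_\mu|_\Gamma$ with $\pi_\lambda|_\Gamma$, and $D_{\lambda\lambda}=\mathrm{ext}_\lambda\Pi_\lambda-1$.

**Theorem.** *The function $\mathcal K_\Gamma(g,g)-\mathcal K(g,g)$ is integrable on $\Gamma\backslash G$, and its integral equals*
$$\sum_\sigma\frac1{4\pi}\int_{i\mathbb R}L_\sigma(\lambda)\operatorname{Tr}h(\sigma,\lambda)\,d\lambda\ +\sum_{\sigma\cong\sigma^w}\kappa_\sigma\operatorname{Tr}\big(h(\sigma,0)\mathbf J_0\big),$$
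*where*
$$L_\sigma(\lambda)=\partial_\mu\big|_{\mu=\lambda}\operatorname{Tr}_\chi\big(J_\lambda D_{\lambda\mu}J_\mu^{-1}\big),\qquad \kappa_\sigma=\frac{\varepsilon(0)}4\lim_{\lambda\to0}\operatorname{Tr}_\chi\big(\mathbf J_\lambda D_{\lambda\lambda}\big).$$

Lemma 2 shows that these quantities exist and that $L_\sigma$ is holomorphic near $i\mathbb R$.

## 3. Two lemmas on the boundary

**Lemma 1.** *Let $v$ range over a bounded subset of $\mathcal D$, let $\mu$ range over a bounded subset of $i\mathbb R\setminus\{0\}$, and let $t\geq0$. Then*
$$e^{\rho t}\pi_\mu(a_t)v=e^{\mu t}c(\mu)\,J_\mu^{-1}\delta_1\,v(w)+e^{-\mu t}c(-\mu)\,\delta_1\,(J_\mu v)(w^{-1})+e^{-t/2}R,$$
*where $R$ is bounded both in $\mathcal D'$ and in $C^\infty(\partial X\setminus\{1M\})$. Away from $1M$, the distribution $c(\mu)J_\mu^{-1}\delta_1\xi$ is smooth and entire in $\mu$.*

*Proof.* Allow $\mu$ to range over bounded subsets of the strip $|\operatorname{Re}\mu|<1/8$. Put $\bar n_t=a_t\bar na_{-t}$. For a test section $u$, formula (1) with $g=w$ and with $g=a_t$ gives
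$$f(t):=e^{(\rho-\mu)t}\langle u,\pi_\mu(a_t)v\rangle=\int\langle u(w\bar n),v(w\bar n_t)\rangle\,d\bar n=e^{-2\mu t}\!\int\langle u(\bar n_t),v(\bar n)\rangle\,d\bar n.\tag{3}$$

Take a homogeneous norm on $\bar N$, so that $|\bar n_t|=e^{-t}|\bar n|$. Balls of radius $r$ have volume proportional to $r^{2\rho}$. If $\bar n\in Ka_sN$, then $e^s\asymp(1+|\bar n|)^2$, and the image of $\bar n$ in $\partial X$ is at distance $O(|\bar n|^{-1})$ from $wM$.

The vector $v_1=(\pi_\mu(H)+\rho-\mu)v$ vanishes at $w$. Hence
$$|v_1(\bar n)|\lesssim(1+|\bar n|)^{2\operatorname{Re}\mu-2\rho-1}.$$
Also $|u(\bar n)-u(1)|\lesssim\|u\|_{C^1}|\bar n|^{1/2}$, since $u$ is bounded on $\bar N$ and Lipschitz near $1$. Differentiating $f$ replaces $v$ by $v_1$, so the last integral in (3) gives
$$f'(t)=e^{-2\mu t}\big(\beta+O(e^{-t/2}\|u\|_{C^1})\big),\qquad\beta=\int\langle u(1),v_1(\bar n)\rangle\,d\bar n.$$
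Integrating the error from $t$ to $\infty$, we obtain for $\mu\ne0$
$$f(t)=\beta_++\beta_-e^{-2\mu t}+O\big(e^{-(2\operatorname{Re}\mu+1/2)t}\|u\|_{C^1}\big).$$
The coefficients $\beta_\pm$ are holomorphic in the punctured strip, and the error is uniform even as $\mu\to0$. Dominated convergence in (3) gives
$$\beta_+=c(\mu)\langle(\tilde J_\mu u)(1),v(w)\rangle\quad(\operatorname{Re}\mu>0),\qquad \beta_-=c(-\mu)\langle u(1),(J_\mu v)(w^{-1})\rangle\quad(\operatorname{Re}\mu<0).$$
Both identities extend by analytic continuation. This proves the expansion in $\mathcal D'$.

The set $\partial X\setminus\{1M\}$ is parametrized by $w\bar N$. By the integral defining $\tilde J_\mu$, the distribution $c(\mu)J_\mu^{-1}\delta_1\xi$ has the constant value $\xi$ on $w\bar N$. Moreover,
$$e^{(\rho-\mu)t}(\pi_\mu(a_t)v)(w\bar n)=v(w\bar n_t)=v(w)+O(e^{-t})\quad\text{in }C^\infty(\bar N).$$
This proves the remaining assertions. ∎

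We want to insert this expansion into the bilinear form
$$b(u,v)=\langle u,D_{\lambda\mu}v\rangle=\int_B\phi^{\lambda-\mu}\langle\tilde\Pi_\lambda u,\Pi_\mu v\rangle-\int_\Omega\phi^{\lambda-\mu}\langle u,v\rangle.$$
Let $U\subset\Omega$ be open and disjoint from its nontrivial $\Gamma$-translates, and let $\psi\in C_c^\infty(U)$. Write
$$u'=\psi u,\quad u''=c(-\lambda)(1-\psi)u,\qquad v'=\psi v,\quad v''=c(\mu)(1-\psi)v.$$
Call a family of distributions $v$ *$\psi$-bounded* if $v'$ is bounded in $\mathcal D'$ and $v''$ is bounded in $\mathcal D$. Define *$\psi$-holomorphic* in the same way, and use the same terms for $u$.

Let $k$ vary in a compact set over the interior of $\{\psi=1\}$. By Lemma 1 and $K$-equivariance, $\delta_k\xi$ and $J_\mu^{-1}\delta_k\xi$ are $\psi$-holomorphic near $i\mathbb R$, with smooth dependence on $k$.

**Lemma 2.**

(a) *The form $b$ extends to distributions $u,v$ with $u'',v''$ smooth. It is bounded on $\psi$-bounded families when $\lambda,\mu$ range over bounded subsets of $i\mathbb R\setminus\{0\}$. On $\psi$-holomorphic families it is holomorphic near $(i\mathbb R)^2$.*

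(b) *The kernels of $D_{\lambda\mu}$, $J_\lambda D_{\lambda\mu}$, $D_{\lambda\mu}J_\mu^{-1}$ and $J_\lambda D_{\lambda\mu}J_\mu^{-1}$ are smooth on $U\times U$ and holomorphic near $(i\mathbb R)^2$. The first vanishes on $U\times U$, and so does the last when $\mu=\lambda$.*

*Proof.* For a section with compact support in $\Omega$, the push-down is a locally finite sum for every parameter. Unfolding gives, for smooth $u,v$,
$$b(u',v)=\langle u',\phi^{\lambda-\mu}(\Pi_\mu v-v)\rangle,\qquad b(u,v')=\langle\phi^{\lambda-\mu}(\tilde\Pi_\lambda u-u),v'\rangle.\tag{4}$$
Since $\Pi_\mu v'=v'$ on $U$, we have $b(u',v')=0$. Thus
$$b(u,v)=\frac{b(u',v'')}{c(\mu)}+\frac{b(u'',v')}{c(-\lambda)}+\frac{b(u'',v'')}{c(-\lambda)c(\mu)}.\tag{5}$$
By (4), the right side makes sense and is continuous when $u',v'$ are distributions. Each push-down in it is divided by its $c$-factor, so (II) proves (a).

Now write test sections supported in the interior of $\{\psi=1\}$ as $f=\int\delta_kf(k)\,dk$. By continuity of (5),
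$$\langle\eta,(J_\lambda D_{\lambda\mu}J_\mu^{-1})(k,k')\,\xi\rangle=b(\tilde J_\lambda^{-1}\delta_k\eta,\ J_\mu^{-1}\delta_{k'}\xi),\tag{6}$$
and the same holds with either or both intertwiners omitted. As $\psi$ is arbitrary, this gives the regularity in (b). The first vanishing statement is $b(u',v')=0$. The second follows from the first for $\sigma^w$, because (III) says that $J_\lambda D_{\lambda\lambda}J_\lambda^{-1}=D^w_{\lambda\lambda}$. ∎

## 4. Proof of the theorem

For smooth $u,v$, put
$$F_{\lambda\mu}(g)=\frac{b(\tilde\pi_\lambda(g)u,\ \pi_\mu(g)v)}{c(-\lambda)c(\mu)}.$$
This is a smooth function on $\Gamma\backslash G$, holomorphic near $(i\mathbb R)^2$ by (II).

Only finitely many $\sigma$ occur in (2). For each of them, $h(\sigma,\lambda)$ is a finite sum of terms $q(\lambda)\langle u,\cdot\rangle v$ with $q\in C_c^\infty(i\mathbb R)$. Such a term contributes
$$\frac d{4\pi\omega}\int_{i\mathbb R}q(\lambda)F_{\lambda\lambda}(g)\,d\lambda\tag{7}$$
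to $\mathcal K_\Gamma(g,g)-\mathcal K(g,g)$. It therefore suffices to integrate (7). From now on, $\lambda$ and $\mu$ range over bounded subsets of $i\mathbb R$.

### Step 1: the expansion

Let $g=ka_tl^{-1}$, with $k$ in a compact set over the interior of $\{\psi=1\}$. Lemma 1 gives
$$\frac{e^{\rho t}}{c(\mu)}\pi_\mu(g)v=e^{\mu t}J_\mu^{-1}\delta_k\,v(lw)+e^{-\mu t}\varepsilon(\mu)\,\delta_k\,(J_\mu v)(lw^{-1})+e^{-t/2}\cdot(\psi\text{-bounded}).$$
Insert this and its analogue for $u$ into $b$. The term containing two bare delta distributions vanishes. By Lemma 2,
$$e^{2\rho t}F_{\lambda\mu}(g)=\sum_{i\in\{0,+,-\}}e^{s_it}\,\theta_i(k,l)+O(e^{-t/2}),\qquad s_0=\mu-\lambda,\quad s_\pm=\pm(\lambda+\mu).\tag{8}$$
This holds locally uniformly in $kM\in\Omega$, and by continuity also when $\lambda$ or $\mu$ is $0$. The $\theta_i$ are holomorphic in $(\lambda,\mu)$. By (6),
$$\begin{aligned}\theta_0&=\langle u(lw),\ (J_\lambda D_{\lambda\mu}J_\mu^{-1})(k,k)\,v(lw)\rangle,\\ \theta_-&=\varepsilon(\mu)\,\langle u(lw),\ (J_\lambda D_{\lambda\mu})(k,k)\,(J_\mu v)(lw^{-1})\rangle.\end{aligned}$$
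In particular, **$\theta_0=0$ when $\mu=\lambda$**. We do not need the formula for $\theta_+$.

For large $t$, the support of $k\mapsto\chi(ka_t)$ lies over a fixed compact subset of $\Omega$. So on all of $K\times[0,\infty)\times K$,
$$\chi(g)\,j(t)\,e^{2\rho t}F_{\lambda\mu}(g)=\sum_ie^{s_it}\chi_\infty(k)\theta_i(k,l)+r,\qquad r=O(e^{-t/2}).\tag{9}$$
Define
$$\Theta_i(\lambda,\mu)=\iint\chi_\infty\theta_i\,dk\,dl,\qquad C(\lambda,\mu)=\iiint r\,dk\,dt\,dl.$$
The $\Theta_i$ are holomorphic, and $C$ is continuous by dominated convergence.

Averaging over $M$ and using Schur's lemma gives
$$\int_K\langle u(l),Ef(l)\rangle\,dl=d^{-1}\operatorname{tr}(E)\,\langle u,f\rangle\qquad(E\in\operatorname{End}V_\sigma,\ f\in\mathcal D).$$
The integral is $0$ if $f$ belongs instead to an inequivalent $M$-type. Hence
$$\Theta_0=d^{-1}\operatorname{Tr}_\chi(J_\lambda D_{\lambda\mu}J_\mu^{-1})\,\langle u,v\rangle.\tag{10}$$
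Next, $(J_\mu v)(lw^{-1})=\sigma(w^2)(J_\mu v)(lw)$. Thus $\Theta_-=0$ if $\sigma^w\not\cong\sigma$. Otherwise this vector equals $\sigma(w)(\mathbf J_\mu v)(lw)$, and
$$\Theta_-(0,0)=4d^{-1}\kappa_\sigma\,\langle u,\mathbf J_0v\rangle.\tag{11}$$

### Step 2: integrability

Let $q\in C_c^\infty(i\mathbb R)$ and $W=\int q(\lambda)F_{\lambda\mu}\,d\lambda$, where either $\mu$ is fixed or $\mu=\lambda$. In the second case the term $i=0$ is absent from (9).

In both cases, every exponent present is a nonconstant affine function of $\lambda$. Two integrations by parts give $\int q\,\chi_\infty\theta_i\,e^{s_it}d\lambda=O((1+t)^{-2})$, uniformly in $k,l$. Therefore $\chi W\in L^1(G)$, and so $W\in L^1(\Gamma\backslash G)$. This proves the integrability of (7).

Integrating (9) also gives
$$\frac1\omega\int_{\Gamma\backslash G}W=\lim_{T\to\infty}\int q(\lambda)\Big(C+\sum_i\Theta_i\,\frac{e^{s_iT}-1}{s_i}\Big)d\lambda.\tag{12}$$

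### Step 3: invariance determines $C$

For $\lambda\ne\pm\mu$, consider the bilinear form
$$I_{\lambda\mu}(u,v)=C-\sum_i\Theta_i/s_i.$$
We show that it vanishes. Fix $\mu$, and take $q$ supported away from $\pm\mu$. By (12) and the Riemann–Lebesgue lemma,
$$\int_{\Gamma\backslash G}W=\omega\int q(\lambda)\,I_{\lambda\mu}(u,v)\,d\lambda.$$

For $Z\in\mathfrak g$, the right derivative $ZW$ is obtained by replacing $u\otimes v$ with $\tilde\pi_\lambda(Z)u\otimes v+u\otimes\pi_\mu(Z)v$. Since $\tilde\pi_\lambda(Z)$ is affine in $\lambda$, the function $ZW$ is a finite sum of functions of the same kind as $W$. So it is integrable. Now
$$W(g\exp Z)-W(g)=\int_0^1(ZW)(g\exp sZ)\,ds,$$
and right invariance of the measure gives $\int_{\Gamma\backslash G}ZW=0$. As $q$ is arbitrary,
$$I_{\lambda\mu}(\tilde\pi_\lambda(Z)u,v)+I_{\lambda\mu}(u,\pi_\mu(Z)v)=0.$$

The Casimir element can therefore be moved from one argument of $I_{\lambda\mu}$ to the other. It acts on $\tilde\pi_\lambda$ and $\pi_\mu$ by scalars that differ by $\lambda^2-\mu^2\neq0$. Hence $I_{\lambda\mu}=0$, that is,
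$$C(\lambda,\mu)=\frac{\Theta_0}{\mu-\lambda}+\frac{\Theta_+-\Theta_-}{\lambda+\mu}.$$

### Step 4: the diagonal

Let $\mu\to\lambda\ne0$. Since $\Theta_0(\lambda,\lambda)=0$, formula (10) gives
$$C(\lambda,\lambda)=d^{-1}L_\sigma(\lambda)\langle u,v\rangle+\frac{\Theta_+-\Theta_-}{2\lambda}.$$
The last fraction is bounded near $0$, because the other two terms are. Substitute this into (12) with $\mu=\lambda=i\nu$. The bracket there becomes
$$d^{-1}L_\sigma(\lambda)\langle u,v\rangle+\frac{\Theta_+-\Theta_-}{2\lambda}\,e^{2i\nu T}+\Theta_-\,\frac{\sin2\nu T}{\nu}.$$
As $T\to\infty$, the second term contributes $0$ by the Riemann–Lebesgue lemma. The third contributes $\pi q(0)\Theta_-(0,0)$ by Dirichlet's integral.

Multiply by $d/4\pi$ and use (11). The integral of (7) over $\Gamma\backslash G$ is
$$\frac1{4\pi}\int_{i\mathbb R}L_\sigma(\lambda)\,q(\lambda)\langle u,v\rangle\,d\lambda+\kappa_\sigma\,q(0)\langle u,\mathbf J_0v\rangle,$$
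where the last term is absent if $\sigma^w\not\cong\sigma$. For $h=q\langle u,\cdot\rangle v$ we have $\operatorname{Tr}h=q\langle u,v\rangle$ and $\operatorname{Tr}(h\mathbf J_0)=q\langle u,\mathbf J_0v\rangle$. Summing over the terms of $h$ proves the theorem. ∎

## 5. Comparison with the statement in [1]

In [1], $\operatorname{Tr}_\chi Q$ is written as $\operatorname{Tr}'(\chi^\Gamma_\infty Q)$ or as $\sum_i\operatorname{Tr}(\chi^i_\infty Q\chi^i_1)$. These agree by Lemma 2(b). The maps $\Phi_{\lambda,\mu}$ of [1] are the identity in our compact picture, and $\bar\Phi_{\lambda,\mu}$ is multiplication by $\phi^{\lambda-\mu}$.

The choice of normalizing function $c$ does not affect the formula. It does not change $L_\sigma$, because the trace being differentiated vanishes at $\mu=\lambda$. It can change $\mathbf J_0$ only by a sign, and that sign enters twice.

The one difference is the factor $\varepsilon(0)$ in $\kappa_\sigma$. It is implicit in the quantity $\langle R,T\rangle(0)$ of [1, Proposition 4.4]. It is lost in [1, §5.1], where $c_\sigma(0)$ is treated as finite.

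If $p(0)\ne0$, then $\varepsilon(0)=1$. If $p(0)=0$ and $\mathrm{ext}$ is regular at $0$, then (4)–(6) give $\kappa_\sigma=0$. In both cases our formula is exactly the one printed in [1].

In the remaining case the correction is necessary. Take $\sigma$ trivial and $\delta_\Gamma=0$, for example a Fuchsian Schottky group whose limit set has dimension $1/2$. Let $c$ be Harish-Chandra's function, so that $\mathbf J_0=1$. For small $\lambda>0$, formulas (4)–(6) express $(J_\lambda D_{\lambda\lambda})(k,k)$ as $c(-\lambda)^{-1}$ times a Poincaré series with positive terms. By Landau's theorem and (II), this series has a simple pole at its abscissa of convergence $\lambda=0$. Meanwhile $c(-\lambda)^{-1}$ is negative, with a simple zero at $0$. So $\lim_{\lambda\to0}\operatorname{Tr}_\chi(\mathbf J_\lambda D_{\lambda\lambda})<0$. The printed coefficient is therefore negative, whereas the true coefficient $\kappa_\sigma$ is positive.
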